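# Complete Bethe Ansatz for the $n$-Harmonic Oscillator Chain of $sp(2n,\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metaplectic representation of $c_n\cong sp(2n)$ carries an $L$-operator linear in the spectral parameter. We determine the whole spectrum of the periodic chain built from it, for every $n$ and every length $N>2n$. For all complex inhomogeneities, the joint eigenvalues of the transfer matrices correspond bijectively to $n$-dimensional spaces of polynomials obeying one pole-freeness condition. For real inhomogeneities and imaginary coupling, and in particular for the homogeneous chain, the spectrum is simple up to the $c_n$ symmetry once the site parities are fixed.

## 1 Introduction

The Bethe ansatz produces eigenvalues of a transfer matrix, but it does not say whether it produces all of them, or which solutions of its equations are physical. This paper answers both questions for the chain with $n$ harmonic oscillators at each site and underlying Lie algebra $c_n$.

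Let $\mathcal V=\mathbb C^{2n}$ be the auxiliary space. On $\mathcal V\otimes\mathcal V$ let $P$ be the permutation, and let $K$ be $2n$ times the projector onto the invariant vector. The Yang-Baxter algebra of $c_n$ is

$$R_{12}(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)R_{12}(u-v),\qquad R(u)=u-\eta P+\frac{u\eta K}{u-(n+1)\eta}. \tag{1.1}$$

Macfarlane and Wagner [1] solved (1.1) in the metaplectic representation. For $c_2$ they described some families of eigenstates of the resulting chain, with unnested Bethe equations, and left completeness open.

The one-site problem has since been studied in greater generality [2–5]. Nested Bethe equations for $c_n$ go back to [6], and Bethe vectors for all classical types are constructed in [7]. Kuniba, Okado, Suzuki and Yamada [8] found a factorised difference operator of order $2n+2$ that generates the fundamental $q$-characters of $c_n$. Isotropic spaces of polynomials appear in the study of Bethe equations in [9], and unnested equations for $gl_\ell$ chains are derived in [10]. None of these works proves completeness for the metaplectic chain. The closest completeness theorems known to us concern chains of general linear type [11–13] and Gaudin models with finite-dimensional sites [14].

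Here we prove completeness for the untwisted metaplectic chain, with no genericity assumption, and we prove that its spectrum is simple. The form of our Baxter operator is that of [8]. The comparison of a Bethe algebra with a complete intersection follows [11,12]. The use of a principal grading is suggested by [15], and real topological degree was applied to Wronski maps in [16].

Sections 2 and 3 describe the quantum space and the transfer matrices, and section 4 presents the results. Section 5 shows that every eigenvalue gives a solution of the Bethe equations, section 6 counts the solutions, and section 7 completes the proof.

## 2 The Metaplectic Representation on $N$ Sites

At site $r$ we place oscillators $x_{ri},\partial_{ri}$, $i=1,\dots,n$, and we call $i$ the colour. They act on $\mathcal F=\mathbb C[x_{ri}]$, which carries the bilinear form $(f,g)=f(\partial)g|_{x=0}$. Let $e_{\pm i}$ be a symplectic basis of $\mathcal V$, with dual basis $e^{\pm i}$, and put

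$$\xi_r=\sum_i(x_{ri}e_i+\partial_{ri}e_{-i}),\qquad \bar\xi_r=\sum_i(\partial_{ri}e^i-x_{ri}e^{-i}),\qquad C_r=\xi_r\bar\xi_r+\tfrac12 .$$

Then $[\bar\xi_{r\beta},\xi_r^\alpha]=\delta^\alpha_\beta$. Up to a change of basis and the sign of $\eta$, the operator $L(u)=u+\eta C_r$ is the solution of (1.1) found in [1].

The entries of $\sum_rC_r$ generate $c_n$, and they commute with the action of $O(N)$ on the site index. Let $\lambda$ be a partition with at most $n$ parts. Let $H_\lambda$ consist of the polynomials of degree $\lambda_i$ in colour $i$ that are killed by all $\sum_r\partial_{ri}\partial_{rj}$, and by $\sum_rx_{ri}\partial_{rj}$ for $i<j$.

By Howe duality [17], $\mathcal F$ is a direct sum of irreducible $c_n$-modules generated by vectors of the $H_\lambda$. For $N\ge2n$, each $H_\lambda$ is the irreducible $O(N)$-module with Young diagram $\lambda$. Put

$$d_i=\lambda_i+n-i,\qquad l_i=d_i+\tfrac N2-n .$$

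The centre of $U(c_n)$ acts on $H_\lambda$ through symmetric polynomials in the $l_i^2$. For $N>2n$, Weyl's formula reads

$$\dim H_\lambda=\prod_i\frac{(d_i+N-2n-1)!}{d_i!\,(N-2i)!}\ \prod_{i<j}(d_i-d_j)\ \prod_{i\le j}(d_i+d_j+N-2n). \tag{2.1}$$

Each site splits into an even and an odd irreducible module. For $S\subset\{1,\dots,N\}$, we write $H_\lambda^S$ for the part of $H_\lambda$ whose odd sites are exactly those in $S$.

## 3 The Transfer Matrices and the Baxter Operator of $c_n$

Let $\mathcal V_a\subset\Lambda^a\mathcal V$ be the traceless tensors, and let $\rho$ denote the action of matrices on $\Lambda\mathcal V$ by derivations. For a diagonal symplectic matrix $\mathcal K$ define

$$t_a(u)={\rm Tr}_{\mathcal V_a}\ \mathcal K\prod_{r=1}^N\bigl(u-\delta_r+\eta\rho(C_r)\bigr),\qquad a=0,\dots,n .$$

Thus $t_0=A(u):=\prod_r(u-\delta_r)$, and $t_1$ is the transfer matrix of [1]. **We take $\mathcal K=1$ except in section 5.**

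To see that the $t_a(u)$ commute, let $M_j$ be $\xi\bar\xi$ acting in the $j$-th factor of $\mathcal V^{\otimes a}$. On $\mathcal V_a$ we have $M_1M_j=-M_1$ for $j>1$, because $\bar\xi\otimes\bar\xi$ kills traceless antisymmetric tensors. Hence, on $\mathcal V_a$,

$$(y+M_1)(y+a-1+M_2+\dots+M_a)=y\,(y+a-1+M_1+\dots+M_a).$$

By induction, $L_1(u-\frac{a-1}2\eta)\cdots L_a(u+\frac{a-1}2\eta)$ restricts to a scalar multiple of $u+\eta\rho(C)$. Since $R(\eta)$ is $2\eta$ times the projector onto $\mathcal V_2$, the fusion procedure [18] gives $[t_a(u),t_b(v)]=0$. The $t_a$ preserve weights and site parities, and for $\mathcal K=1$ they commute with $c_n$.

Write $Df(u)=f(u+\eta)$, $\Delta=D^{1/2}-D^{-1/2}$ and $f^\pm=D^{\pm1/2}f$. The Baxter operator is

$$\mathcal B=\sum_{a=0}^n(-1)^a\bigl(D^{j/2}t_aD^{j/2}-D^{-j/2}t_aD^{-j/2}\bigr),\qquad j=n+1-a. \tag{3.1}$$

It is skew-adjoint under $(cD^k)^*=D^{-k}c$. By an *eigenvalue of $\mathcal B$* we mean the scalar operator obtained by replacing the $t_a$ by a joint eigenvalue.

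Let $F$ be the degree operator on $\Lambda\mathcal V$. Since $\mathcal V_a$ occurs once in each of the degrees $a,a+2,\dots,2n-a$,

$${\rm str}_{\Lambda\mathcal V}\ z^{n-F}\mathcal K\prod_r\bigl(u-\delta_r+\eta\rho(C_r)\bigr)=\sum_a(-1)^at_a(u)\frac{z^j-z^{-j}}{z-z^{-1}}. \tag{3.2}$$

For $\mathcal K=1$, expand (3.2) as $\sum_{k=0}^n\eta^{2(n-k)}h_k(u)(z-2+z^{-1})^k$. Then $h_n=A$.

The Weyl symbol of $C_r$ is the rank one matrix $\xi_r\bar\xi_r$. So the Weyl symbol of (3.2) is $A(u)\prod_i(z+z^{-1}-\zeta_i-\zeta_i^{-1})$, where the $\zeta_i^{\pm1}$ are the eigenvalues of the symplectic matrix $\prod_r\bigl(1+\eta\xi_r\bar\xi_r/(u-\delta_r)\bigr)$. Since $\zeta_i=1+O(\eta)$, each $h_k$ is a homogeneous polynomial of degree $N-2(n-k)$ in $(u,\delta,\eta)$. At $\eta=0$,

$$\sum_kh_k(u)p^{2k}\quad\text{has Weyl symbol}\quad A(u)\det\Bigl(p-\sum_r\frac{\xi_r\bar\xi_r}{u-\delta_r}\Bigr). \tag{3.3}$$

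Define ${\rm Op}(c(u)e^{\theta p})=e^{\theta\partial_u/2}c\,e^{\theta\partial_u/2}$. Then

$$\mathcal L:=\frac{\mathcal B}{2\eta^{2n+1}}={\rm Op}\Bigl[\frac{\sinh\eta p}{\eta}\sum_kh_k(u)\Bigl(\frac{2\sinh(\eta p/2)}\eta\Bigr)^{2k}\Bigr], \tag{3.4}$$

which also makes sense at $\eta=0$.

We need the bilinear concomitant $\Omega$ of $\mathcal L$. For the symbol $c(u)(e^{\theta p}-e^{-\theta p})$ it is

$$\Omega(f,g)(u)=\int_{u-\theta/2}^{u+\theta/2}c(s)\bigl[f(s+\tfrac\theta2)g(s-\tfrac\theta2)+f(s-\tfrac\theta2)g(s+\tfrac\theta2)\bigr]ds ,$$

and it extends linearly to symbols odd in $p$. It satisfies $\partial_u\Omega=f\mathcal Lg+g\mathcal Lf$. A space of solutions of $\mathcal Lf=0$ is *isotropic* if $\Omega$ vanishes on it.

For polynomial solutions and $\eta\neq0$, the constant $\Omega$ is also given by

$$\Omega(f,g)=\eta\,\langle f,\mathcal L\tilde g\rangle . \tag{3.5}$$

Here the bracket is the sum over any lattice $u_0+\eta\mathbb Z$, and $\tilde g$ is any function equal to $g$ far to the right and to $0$ far to the left. Indeed, for a sharp cut-off the sum is a periodic polynomial in the position of the cut, and its integral over one period is the integral above.

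Finally, consider a sum of terms ${\rm Op}(u^mp^{2k+1})$ with a common value $j=m-2k-1$. By skew-adjointness it acts as

$$u^e\mapsto s\,\varpi(s^2)\,u^{e+j},\qquad \Omega(u^e,u^{e'})=\frac{s\varpi(s^2)+s'\varpi(s'^2)}{s+s'}\,u^{s+s'}, \tag{3.6}$$

where $s=e+\frac{j+1}2$ and $s'=e'+\frac{j+1}2$. The degree of the polynomial $\varpi$ is the largest $k$ present.

## 4 Bethe Ansatz for $c_n$ Integrable Models

Let $U$ be spanned by polynomials $f_1,\dots,f_n$ of degrees $d_1,\dots,d_n$. Its Casoratian is

$$W(u)=c\det\bigl[f_i\bigl(u+(j-\tfrac{n+1}2)\eta\bigr)\bigr]_{i,j=1}^n ,$$

with $c$ chosen to make $W$ monic. It has degree $|\lambda|$. The centred Casoratian of $f_1,\dots,f_n,f$, multiplied by the same $c$, defines an operator

$$G=\sum_{k=0}^n(-1)^kW_k(u)D^{n/2-k},\qquad W_0=W^-,\quad W_n=W^+,$$

which kills $U$. We call $U$ a *Bethe space* if

$$\mathcal B_U=(-1)^nG^*\Bigl(D^{1/2}\frac A{W^2}D^{1/2}-D^{-1/2}\frac A{W^2}D^{-1/2}\Bigr)G \tag{4.1}$$

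has polynomial coefficients. This condition is our set of Bethe equations. Put $A_S=\prod_{r\in S}(u-\delta_r)$.

**Theorem.** *Let $N>2n$ and $\eta\ne0$.*

*(i) For all complex $\delta_r$, the map $U\mapsto\mathcal B_U$ is a bijection from the Bethe spaces onto the eigenvalues of $\mathcal B$ on $H_\lambda$. The algebraic multiplicity of each eigenvalue is the multiplicity of $U$ as a solution of the system (6.1) below.*

*(ii) Let $\eta$ be imaginary and the $\delta_r$ real, not necessarily distinct. Then $t_1,\dots,t_n$ have simple joint spectrum on each $H_\lambda^S$. The eigenvalues that occur there are exactly the $\mathcal B_U$ with*

$$W(u)=A_S(u)\,Q(u+\tfrac\eta2)\,Q(u-\tfrac\eta2)\quad\text{for some polynomial }Q. \tag{4.2}$$

By rescaling $u$, part (ii) covers the homogeneous chain for every $\eta\ne0$. The coefficient of $D^n$ in (4.1) gives the eigenvalue of $t_1$:

$$\tau(u)=A^+(u)\frac{W_1(u+\eta)}{W^+(u)}+A^-(u)\frac{W_{n-1}(u-\eta)}{W^-(u)}. \tag{4.3}$$

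As a check, take $n=2$ and $S=\emptyset$. For $\lambda=(2M)$ we have $1\in U$, and (4.3) becomes

$$\tau=A^+\Bigl(1+\frac{Q(u+2\eta)}{Q(u)}\Bigr)+A^-\Bigl(1+\frac{Q(u-2\eta)}{Q(u)}\Bigr).$$

For $M=2$ this is equation (5.6) of [1]. For $\lambda=(3,1)$, with $Q=(u-v_1)(u-v_2)$ and $u-\frac12(v_1+v_2)\in U$, it gives

$$\tau=\sum_\pm2A^\pm\Bigl(1\pm\frac\eta{u-v_1}\pm\frac\eta{u-v_2}\Bigr),$$

which is the bilinear $j=1$ eigenvalue of [1].

The rest of the paper proves the theorem. We often use the fact that the joint eigenvalues of commuting matrices, counted with multiplicity, depend continuously on the matrices.

## 5 Polynomial Solutions of the Baxter Equation

We scale $\eta$ to $1$. Let $e_\alpha$ and $\iota^\alpha$ be the fermionic creation and annihilation operators on $\Lambda\mathcal V$. Put $\phi_r=\xi_r^\alpha e_\alpha$ and $\bar\phi_r=\bar\xi_{r\alpha}\iota^\alpha$, so that $\rho(C_r)=\phi_r\bar\phi_r+F/2$. Set

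$$w=u+\tfrac{n+1}2,\qquad g(w)=f(w+\tfrac{n+1}2),\qquad \mathbb T(w)=\prod_r(w-\delta_r+\phi_r\bar\phi_r).$$

Then (3.1) and (3.2) give

$$(\mathcal Bf)(u)={\rm str}\bigl[\mathcal K\,\mathbb T(w)\,g(w-F)\bigr]-{\rm str}\bigl[\mathcal K\,\mathbb T(w-1)\,g(w-2-F)\bigr]. \tag{5.1}$$

We now single out one colour. It has oscillators $x,\partial$ and fermions $e_\pm$ with number operators $n_\pm$, and $\mathcal Ke_\pm=\kappa^{\pm1}e_\pm$. Until the end of Lemma 3, the symbols $\xi,\phi,\bar\phi,F$ refer to the *other* colours, and $F_{\rm tot}=F+n_++n_-$. With $b_r=w-\delta_r+\phi_r\bar\phi_r$, the $r$-th factor of $\mathbb T$ is

$$b_r-n_-+x\partial\,(n_+-n_-)+x(e_+\bar\phi_r-\phi_r\iota_-)+\partial(\phi_r\iota_++e_-\bar\phi_r)+(\text{terms in }x^2,\ \partial^2). \tag{5.2}$$

**Lemma 1.** *On states with no quanta of this colour, $\mathcal B\kappa^u=0$. If $\kappa=1$, then on these states $\mathcal B=\Delta\mathcal B'\Delta$, where $\mathcal B'$ is the Baxter operator of the other colours.*

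*Proof.* Only $b_r-n_-$ survives in (5.2). The trace over $n_+$ replaces $g(w)$ by $g(w)-\kappa g(w-1)$. The trace over $n_-$ applies $1-\kappa^{-1}D^{-1}$ to the result. ∎

**Lemma 2.** *Let $\mathcal K=1$ and $N\ge2n$. On $H_\lambda$, the leading part of $\mathcal L$ at $u=\infty$ has the form (3.6), with*

$$j=N-2n-1,\qquad \varpi(s^2)=\prod_i(s^2-l_i^2). \tag{5.3}$$

*Hence an $n$-dimensional isotropic space of polynomial solutions has degrees $d_1,\dots,d_n$. If $N>2n$, every polynomial solution has one of these degrees.*

*Proof.* We use a vanishing argument familiar from Capelli identities. By (3.3), the leading coefficient of $h_k$ is the Weyl quantisation of an invariant of degree $2(n-k)$ in $\sum_r\xi_r\bar\xi_r$. Reordering produces lower $O(N)$-invariant terms, which are again polynomials in this matrix by the first fundamental theorem. So this coefficient is the image of a central element of $U(c_n)$ with the same leading symbol.

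It follows that $\varpi$ is symmetric of degree $n$ in the $l_i^2$, with degree $n$ part $(-1)^n\prod_il_i^2$. Lemma 1 and induction on $n$ give (5.3) when $\lambda_n=0$, that is, when $l_n=\frac N2-n$. The difference of the two sides of (5.3) is therefore divisible by $\prod_i(l_i^2-(\frac N2-n)^2)$. It has degree less than $n$, so it vanishes.

For monic $f$ of degree $e$, the leading coefficients of $\Omega(f,f)$ and $\mathcal Lf$ are $\varpi(s^2)$ and $s\varpi(s^2)$, with $s=e+\frac N2-n$. The last two claims follow. ∎

**Lemma 3.** *Suppose $\kappa$ is not an eigenvalue of $\mathcal K$ on the other colours. On a weight space with exactly one quantum of the chosen colour, every eigenvalue of $\mathcal B$ kills $\kappa^u$ times a polynomial of degree one.*

*Proof.* Write a state as $\Psi=\sum_sx_s\psi_s$, where the $\psi_s$ are states of the other colours. The conditions

$$\Phi_{s-1}=\Phi_s+\xi_s\psi_s,\qquad \Phi_N=\kappa^{-1}\mathcal K\Phi_0$$

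determine $\Phi_0,\dots,\Phi_N$ linearly. Their components $\Phi_s^\alpha$ are states of the other colours. Define a linear operator $v$ on the weight space by

$$(v\Psi)_s=(\delta_s-1)\psi_s+\bar\xi_s\Phi_s .$$

Below, $v\psi_s$ means $(v\Psi)_s$, so $v$ always acts first. We show that (5.1) kills $\Psi$ when $g(w)=\kappa^w(w-v)$. Pairing this identity with a joint left eigenvector proves the lemma.

Put $q=\kappa^{-2}$, and let $\Gamma_c(w)$ be the coefficient of $x_r$ in

$${\rm str}\bigl[\mathcal K\kappa^{-F_{\rm tot}}(w-v+c-F_{\rm tot})\mathbb T(w)\bigr]\Psi .$$

We must prove that $\Gamma_0(w)=q\,\Gamma_{-1}(w-1)$.

Write $\langle X_iY_j\rangle$ for the supertrace, over the other colours, of $\mathcal K\kappa^{-F}b_1\cdots b_N$ with $b_i,b_j$ replaced by $X_i,Y_j$. The marked sites are listed in increasing order, and $\langle\ \rangle$ has no replacement. A prime means that every remaining $b$ is changed to $b-1$. The subscripts "in" and "out" mean that this is done only between, or only outside, the marked sites.

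In (5.2), the quantum is carried from $s$ to $r$ by the fermion $e_+$, or by the fermion $e_-$, or it is left untouched. In the last two cases the trace over $n_+$ removes the factor $w-v+c-F_{\rm tot}$. With $\theta=w-v-1-F$, we obtain

$$\Gamma_c(w)=E(w)-qE(w-1)+c\bigl[X(w)-qX(w-1)\bigr]+Z+\bigl(\langle\ \rangle-q\langle\ \rangle'\bigr)\psi_r , \tag{5.4}$$

where

$$\begin{aligned}
E&=\sum_{s<r}\langle(\phi_s\theta)\,\bar\phi_r\rangle\psi_s-\sum_{s>r}\langle\bar\phi_r\,(\phi_s\theta)\rangle\psi_s-\langle\theta_r\rangle\psi_r ,\\
Z&=q\sum_{s<r}\langle\bar\phi_s\phi_r\rangle_{\rm out}\psi_s-\sum_{s>r}\langle\phi_r\bar\phi_s\rangle_{\rm in}\psi_s+q\langle1_r\rangle'\psi_r ,
\end{aligned}$$

and $X$ is $E$ with $\theta$ replaced by $1$.

The element $\omega=\phi_s^2=-\sum_ie_ie_{-i}$ contains no oscillators. Let $\hat\Phi_s=e_\alpha\Phi_s^\alpha$, with the state $\Phi_s^\alpha$ always standing to the right of all oscillators. The commutation relations give

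$$[b_s,e_\alpha]=\phi_s\bar\xi_{s\alpha},\qquad e_\alpha b_s\xi_s^\alpha=\phi_s(w-\delta_s-F)-\omega\bar\phi_s,\qquad e_\alpha\bar\phi_s\xi^\alpha_s=\phi_s\bar\phi_s+F .$$

Together with the definition of $v$, these yield

$$\phi_s\theta\,\psi_s=\hat\Phi_{s-1}b_s-b_s\hat\Phi_s+\omega\bar\phi_s\psi_s,\qquad \hat\Phi_{r-1}\bar\phi_r+\bar\phi_r\hat\Phi_r=(b_r-\theta)\psi_r .$$

By the first identity, the two sums in $E$ telescope. The end terms containing $\hat\Phi_0$ and $\hat\Phi_N$ cancel by cyclicity of the supertrace. The second identity evaluates the end terms at site $r$. This leaves

$$E=-\langle\ \rangle\psi_r+Y,\qquad Y=\sum_{s<r}\langle(\omega\bar\phi_s)\bar\phi_r\rangle\psi_s-\sum_{s>r}\langle\bar\phi_r(\omega\bar\phi_s)\rangle\psi_s . \tag{5.5}$$

Now move $\omega$ once around the trace, to the left. The rules are $b\,\omega=\omega(b-1)$ and $\bar\phi\,\omega=\omega\bar\phi-\phi$, and passing $\mathcal K\kappa^{-F}$ gives a factor $q$. The coefficient of $\psi_s$ in $Y(w)-qY(w-1)$ is then

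$$-q\langle\bar\phi_s\phi_r\rangle_{\rm out}-q\langle\phi_s\bar\phi_r\rangle'\quad(s<r),\qquad\quad \langle\phi_r\bar\phi_s\rangle_{\rm in}+q\langle\bar\phi_r\phi_s\rangle'\quad(s>r).$$

Thus $Y(w)-qY(w-1)=-Z-qX(w-1)$. Inserting this and (5.5) into (5.4) gives $\Gamma_0(w)=-qX(w-1)$ and $\Gamma_{-1}(w)=-X(w)$, as required. ∎

**Lemma 4.** *Let $\mathcal K=1$ and $N>2n$. Every eigenvalue of $\mathcal B$ on $H_\lambda$ has an $n$-dimensional isotropic space of polynomial solutions.*

*Proof.* Add empty colours until there are $m=\max(n,|\lambda|)$ of them. By Lemma 1, the eigenvalue becomes $\Delta^{m-n}\mathcal B\Delta^{m-n}$. The eigenvector generates the irreducible $gl_m$-module of highest weight $\lambda$, which contains the weight $(1^{|\lambda|},0,\dots,0)$. So the same eigenvalue occurs on a weight space with at most one quantum of each colour.

Give colour $j$ the twist $\kappa_j=e^{j\epsilon}$, and choose eigenvalues that converge to the given one as $\epsilon\downarrow0$. Lemmas 1 and 3 supply $m$ solutions $\kappa_j^uP_j(u)$ with $\deg P_j\le1$. Their span is isotropic, because the concomitant of two of them is constant and is also $(\kappa_i\kappa_j)^u$ times a polynomial.

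This span lies in the kernel of $\prod_j(\partial_u-j\epsilon)^2$, which converges to the polynomials of degree less than $2m$. By compactness of the Grassmannian, a subsequence converges to an $m$-dimensional isotropic space of polynomial solutions.

It remains to remove the extra colours one at a time. Let $U'$ be an $m$-dimensional isotropic space of polynomial solutions of $\Delta\mathcal B'\Delta$. For $g\in U'$, the polynomial $\mathcal B'\Delta g$ is a constant, equal to $\langle1,\Delta\mathcal B'\Delta\tilde g\rangle$. Let $U''$ be the kernel of this functional.

If $1\in U'$, isotropy gives $U''=U'$. So in every case $\dim\Delta U''\ge m-1$. The space $\Delta U''$ is killed by $\mathcal B'$, and it is isotropic by (3.5), since $\langle f,\Delta\mathcal B'\Delta\tilde g\rangle=-\langle\Delta f,\mathcal B'\Delta\tilde g\rangle$ on $U''$. ∎

## 6 The Bethe Equations and Their Solutions

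From now on $N>2n$. Regard $\mathcal L$ in (3.4) as a scalar operator, with $h_n=A$ and with the leading coefficients of the $h_k$ fixed by (5.3). We take two sets of unknowns, written collectively as $y$:

- the remaining coefficients of $h_0,\dots,h_{n-1}$, where those of $h_k$ have weights $1,\dots,N-2(n-k)$;
- the coefficients of $f_i=u^{d_i}+\sum_ef_{ie}u^e$, where $0\le e<d_i$, $e\notin\{d_j\}$, and $f_{ie}$ has weight $d_i-e$.

The equations are

$$\mathcal Lf_i=0,\qquad \Omega(f_i,f_j)(0)=0\quad(i\le j). \tag{6.1}$$

They are weighted homogeneous in $(y,\delta,\eta)$. They involve $\delta$ only through $A$, and $\eta$ only through $\eta^2$, and they have real coefficients. The equations from $\mathcal Lf_i$ have degrees $1,\dots,d_i+N-2n-1$, and the others have degrees $d_i+d_j+N-2n$. There are $|\lambda|+nN-n(n+1)$ equations, and the same number of unknowns.

By Lemma 2, the equation $\mathcal Lf_i=0$ determines each $f_{ie}$ recursively, as a polynomial of degree at most $d_i-e$ in the coefficients of the $h_k$. So a solution is determined by $\mathcal L$. By Lemma 4 and continuity, every joint eigenvalue on $H_\lambda$ is a solution, even at $\eta=0$.

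**Lemma 5.** *For $A=u^N$ and $\eta=0$, the only solution is $y=0$.*

*Proof.* Split $\mathcal L$ into pieces of the form (3.6), and take the non-zero piece with the smallest $j$. Suppose that $j<N-2n-1$. Then $h_n$ does not contribute to it, so $\deg\varpi\le n-1$.

Choose a basis of $U$ with distinct orders of vanishing $e_i$ at $u=0$, and put $s_i=e_i+\frac{j+1}2$. The lowest terms of the concomitants must vanish. By (3.6), this gives $\varpi(s_i^2)=0$, and also $\varpi'(s_i^2)=0$ whenever $s_{i'}=-s_i\neq0$ for some $i'$. So $\varpi$ has $n$ roots counted with multiplicity, which is impossible.

Hence $\mathcal L$ equals its leading part, and $f_i=u^{d_i}$. ∎

We may now apply the standard results on weighted systems whose leading forms vanish together only at the origin [19]. For each $(A,\eta)$, let $\mathcal A$ be the polynomial ring in $y$ modulo (6.1).

(a) The dimension of $\mathcal A$ is the product of the degrees divided by the product of the weights. The weights of the $f_{ie}$ multiply to $\prod d_i!/\prod_{i<j}(d_i-d_j)$, so this quotient is exactly (2.1). The algebras $\mathcal A$ form a free module over the ring of parameters, and the solutions vary continuously.

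(b) Let $\sigma$ be the sum of the degrees minus the sum of the weights. Here $\sigma=\sum_i\lambda_i(N+1-2i)$. The functionals on $\mathcal A$ that kill all polynomials of degree less than $\sigma$ are the multiples of the Grothendieck residue ${\rm Res}$. The form ${\rm Res}(\gamma\gamma')$ is non-degenerate. When all solutions are simple, ${\rm Res}\,\gamma=\sum_y\gamma(y)/J(y)$, where $J$ is the Jacobian of (6.1).

**Lemma 6.** *For $\eta\ne0$, the solutions of (6.1) are the pairs $(\mathcal B_U,U)$ with $U$ a Bethe space.*

*Proof.* Given a solution, divide on the right to obtain $\mathcal B=\mathcal B_1G$. On a generic lattice, for $f,g\in U$,

$$0=\langle f,\mathcal B\tilde g\rangle=\langle\mathcal B_1^*f,G\tilde g\rangle .$$

For a sharp cut-off, $g\mapsto G\tilde g$ is injective, so it maps $U$ onto the functions supported on $n$ consecutive points. Hence $\mathcal B_1^*U=0$. Dividing again gives $\mathcal B=G^*\mathcal B_0G$, with $\mathcal B_0$ skew-adjoint of second order. Comparing top coefficients gives (4.1).

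Conversely, let $U$ be a Bethe space. Then $\mathcal B_U$ is skew-adjoint with the correct top coefficient, so it has the form (3.4) with polynomials $h_k$. It kills $U$, and $U$ is isotropic by (3.5).

Give $u$ degree $1$ and $\partial_u$ degree $-1$. Then $G$ has degree $|\lambda|-n$, and the middle factor of (4.1) has degree $N-2|\lambda|-1$. Hence $\deg h_k\le N-2(n-k)$. Finally, the degrees of $U$ force (5.3). ∎

**Lemma 7.** *Let $\eta\neq0$, and suppose that no $\delta_r-\delta_s$ is a non-zero multiple of $\eta$. For every Bethe space there are unique monic polynomials $A_o$ and $Q$ such that $A_o$ divides $A$ and $W=A_oQ^+Q^-$.*

*Proof.* Put $\eta=1$ and fix a line $u_0+\mathbb Z$. If the line contains a root of $A$, take $u_0$ to be that root. Let $\alpha\ge0$ be the order of $A$ at $u_0$, and let $m_k$ be the order of $W$ at $u_0+k$. Put

$$q_k=m_k-m_{k-1}+m_{k-2}-\cdots,\qquad M=\sum_k(-1)^km_k .$$

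We work over $\mathbb C((\epsilon))$. Let $g$ solve the middle factor of (4.1) on the points $u_0+\epsilon+k+\frac12$, with unit values far to the left. Its two-term recursion shows that its order in $\epsilon$ at the $k$-th point is $2q_k$ for $k<0$, and $2q_k-(-1)^k\alpha$ for $k\ge0$.

Solve $Gf=g$ with $f$ regular far to the left. Then $\mathcal B_Uf=0$. This recursion has polynomial coefficients, and it divides by a non-unit at most once, namely by $A(u_0+\epsilon)$. That division first affects $g=Gf$ at $k=0$. So the order of $g$ is at least $0$ for $k<0$, and at least $-\alpha$ for all $k$.

It follows that $q_k\ge0$ for $k<0$. For large $k$ we have $q_k=(-1)^kM$, so $0\le M\le\alpha$. The same argument run from the right gives $m_{k+1}-m_{k+2}+\dots\ge0$ for $k\ge0$.

Use these two alternating sums, for $k<0$ and $k\geq0$ respectively, as the orders of $Q$ at $u_0+k+\frac12$. Use $M$ as the order of $A_o$ at $u_0$. This gives the factorisation, and the choices are forced. ∎

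At $\eta=0$, we let $W$ denote the monic Wronskian.

**Lemma 8.** *For all $\delta$ and $\eta$, an eigenvalue on $H_\lambda^S$ satisfies (4.2).*

*Proof.* By continuity we may assume that $\eta\neq0$ and that the $\delta_r$ are pairwise incongruent modulo $\eta$. Follow the eigenvalue as one $\delta_r$ goes to infinity along a path that keeps this property. By Lemma 7, the set of sites occurring in $A_o$ stays constant.

The operator $-\mathcal L/\delta_r$ tends to the Baxter operator of the chain without site $r$. So a subsequence of the rescaled eigenvalues tends to an eigenvalue on some space $H_\mu$ of that shorter chain. Since $c_n$ preserves the parity of the total degree, $\mu$ can be chosen so that $|\lambda|-|\mu|$ is odd exactly when $r\in S$.

Along a further subsequence, $U$ converges to an isotropic space of solutions. As $N-1\ge2n$, Lemma 2 shows that the Casoratian of the limit has degree $|\mu|$. Thus $|\lambda|-|\mu|$ roots of $W$ escape to infinity. The roots of $Q^+Q^-$ escape in pairs. Hence $\delta_r$ is a root of $A_o$ exactly when $r\in S$. ∎

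## 7 Completeness and Simplicity of the Spectrum

We first treat the Gaudin limit.

**Lemma 9.** *Let $\eta=0$, and let the $\delta_r$ be real and distinct. Then all solutions of (6.1) are real and simple, and each comes from exactly one eigenvector, up to scale. The sign of $J$ is constant on the solutions coming from a given $H_\lambda^S$.*

*Proof.* By (3.3), the coefficients of the $h_k$ are commuting real symmetric operators. Choose a real orthonormal joint eigenbasis $\Psi_\nu$ adapted to the $H_\lambda^S$, and let $y_\nu$ be the corresponding solutions.

Define vectors $\varepsilon^{(k)}\in\mathbb C^N$, for $0\le k<N$, by

$$\varepsilon_r^{(k)}=\delta_r^k\big/\sqrt{A'(\delta_r)} .$$

Their scalar products $\varepsilon^{(j)}\cdot\varepsilon^{(k)}$ vanish for $j+k<N-1$, so they define a self-dual flag. Since $N>2n$, the first $n$ of them span an isotropic subspace. Therefore

$$\Psi_*=\prod_{j=1}^n\Bigl(\det\bigl[\textstyle\sum_r\varepsilon_r^{(b-1)}x_{ra}\bigr]_{a,b=1}^j\Bigr)^{\lambda_j-\lambda_{j+1}}$$

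is a non-zero vector of $H_\lambda$. Define a functional on $\mathcal A$ by

$$\ell(\gamma)=\sum_\nu(\Psi_*,\Psi_\nu)^2\,\gamma(y_\nu).$$

The component of $\Psi_*$ in $H_\lambda^S$ is a real vector multiplied by $\prod_{r\in S}A'(\delta_r)^{-1/2}$. So the non-zero numbers $(\Psi_*,\Psi_\nu)^2$ have a sign that depends only on $S$. By Lemma 8, different $S$ give different solutions. No cancellation is therefore possible, and $\ell\ne0$.

Next, split the flag by a grading of $\mathbb C^N$ compatible with the scalar product, in which the $k$-th step has degree $k-\frac{N-1}2$. The vector $\Psi_*$ is homogeneous of degree $-\sigma/2$. The matrix $\delta={\rm diag}(\delta_r)$ raises degrees by at most one.

Formula (3.3) extends $O(N,\mathbb C)$-covariantly to all symmetric matrices $\delta$, with $A=\det(u-\delta)$ and with $\sum_{r,s}\xi_r(u-\delta)^{-1}_{rs}\bar\xi_s$ in the determinant. A coefficient of weight $m$ of any $h_k$ is a covariant polynomial of degree $m$ in $\delta$. It therefore raises degrees by at most $m$.

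Let $\gamma$ have degree less than $\sigma$. Eliminate the $f_{ie}$ from $\gamma$, and let $\hat\gamma$ be the resulting operator. Then $\ell(\gamma)=(\Psi_*,\hat\gamma\Psi_*)=0$, because the form pairs degree $-\sigma/2$ only with degree $\sigma/2$.

By (b), $\ell=c\,{\rm Res}$ with $c\ne0$, so the form $\ell(\gamma\gamma')$ is non-degenerate. But $\ell$ is a combination of evaluations at the $y_\nu$. Hence $\mathcal A$ has no nilpotents, and every solution is one of the $y_\nu$. By (a) there are $\dim H_\lambda$ solutions, so the $y_\nu$ are distinct. Finally, $c/J(y_\nu)=(\Psi_*,\Psi_\nu)^2$, which gives the statement about signs. ∎

**Proof of (i).** Near a parameter value covered by Lemma 9, the $\dim H_\lambda$ eigenvalues stay distinct, so they exhaust the solutions. There, any linear combination of the coefficients of the $h_k$ has the same characteristic polynomial on $H_\lambda$ as on $\mathcal A$.

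Both characteristic polynomials depend polynomially on $(\delta,\eta)$, so they agree everywhere. Thus the joint eigenvalues and the solutions coincide, with multiplicities. Lemma 6 identifies the solutions with the Bethe spaces. ∎

**Proof of (ii).** Fix $S$ and an imaginary $\eta$. Let $\mathcal P$ be the connected set of pairs $(A_o,A_e)$ of monic polynomials with real roots, of degrees $|S|$ and $N-|S|$. A solution has *type* $(A_o,A_e)$ if $A=A_oA_e$ and $W=A_oQ^+Q^-$. Lemma 7 applies on $\mathcal P$ and near it.

We first extend $A_o$ to a holomorphic function of $y$ near a given solution. Surround the points $\delta_r+k\eta$ by small discs of equal radius. Let $\hat A_o$ be the monic polynomial of degree $|S|$ whose roots have the power sums

$$\sum_k(-1)^k\sum_t(t-k\eta)^j ,$$

where $t$ runs over the roots of $W$ in the discs with index $k$. At nearby solutions the roots of $Q^+Q^-$ cancel in pairs, so $\hat A_o=A_o$ there.

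Let $\hat A_e$ be the quotient of $A$ by $\hat A_o$, and consider

$$\Xi:(y,A)\longmapsto\bigl(\text{left sides of (6.1)},\ \hat A_o,\ \hat A_e\bigr).$$

This is a holomorphic germ between spaces of equal dimension, and it is real if the given solution is real. The preimages of $(0,A_o,A_e)$ are the nearby solutions of that type. Hence $\Xi$ is finite and open.

At a solution, the Jacobian $J_\Xi$ does not depend on the extension chosen, and

$$J=\pm J_\Xi\cdot{\rm Resultant}(A_o,A_e) \tag{7.1}$$

with a fixed sign. Indeed, both Jacobians vanish where the differentials of (6.1) in $(y,A)$ are dependent. Elsewhere they are the Jacobians of the maps from the solution manifold to $A$ and to $(A_o,A_e)$, and multiplication of polynomials has the resultant as its Jacobian, up to sign.

Now start from Lemma 9 and turn on a small imaginary coupling. The solutions remain real and simple, and by Lemma 8 those of type $(A_S,A/A_S)$ come from $H_\lambda^S$, one from each eigenvector. By (7.1), $J_\Xi$ has a single sign on them. A positive rescaling restores our $\eta$.

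Call a point of $\mathcal P$ *good* if all solutions of that type are real and have $J_\Xi$ non-zero with this sign. We have just found a good point. The good set is open, by the inverse function theorem and the continuity of the solutions.

The good set is also closed. Take a solution whose type is a limit of good points. It is real, since $\Xi$ is open. Let $\mu$ be the dimension of the local algebra of $\Xi$ there. A nearby good point has $\mu$ preimages, all real and with the same Jacobian sign. So the local real degree of $\Xi$ is $\pm\mu$.

By the Eisenbud–Levine theorem [20], this degree is the signature of a non-degenerate form $\ell(\gamma\gamma')$ on the local algebra, for a suitable functional $\ell$. The form is therefore definite. If $\mu>1$, the algebra contains a non-zero element of square zero, which contradicts definiteness. Hence $\mu=1$, and $J_\Xi$ is non-zero with the required sign.

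So all of $\mathcal P$ is good, and the solutions of type $(A_S,A/A_S)$ form an unramified covering of the space $\mathbb R^N$ of inhomogeneities. By Lemma 8, the eigenvalues on $H_\lambda^S$ lie in this covering. By continuity, their multiplicities are constant along its sheets. Every multiplicity equals one at the starting point, and therefore everywhere. ∎

## 8 Discussion

The theorem describes every level of the chain by one linear difference equation and its polynomial solutions. It needs no hierarchy of auxiliary spin chains and no separate rule for singular Bethe roots. The equations of [1] describe particular families of these levels. We do not claim that the general condition (4.1) reduces to equations of $a_1$ form, and we have not given closed formulas for the eigenvectors.

The restriction $N>2n$ can largely be removed. If $\lambda$ has fewer than $N/2$ rows, Lemma 1 discards the empty colours and the theorem applies. If it has more than $N/2$ rows, then $H_\lambda\cong H_{\lambda^*}\otimes\det$, where $\lambda^*$ is the associated diagram, which has fewer than $N/2$ rows. The $t_a$ are $c_n$-invariant, so they are polynomials in the generators of $so(N)$. Their spectrum on $H_\lambda^S$ is therefore their spectrum on $H_{\lambda^*}$ with all parities reversed. The only case not treated is that of even $N\le2n$ with exactly $N/2$ rows.
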